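\documentclass[10pt,leqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\Ro}{\mathring{R}}
\newcommand{\vp}{\varphi}

\begin{document}

\title[A short proof of product rigidity]{A short proof of product rigidity for the curvature operator of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Li proved that a nonflat complete locally reducible Riemannian manifold of dimension $n\geq 4$ whose curvature operator of the second kind is $(n+\frac{n-2}{n})$-nonnegative or $(n+\frac{n-2}{n})$-nonpositive is covered by a rescaled $\Sph^{n-1}\times\R$ or $\Hyp^{n-1}\times\R$, respectively. We deduce this from one linear relation that can be read off from the definition of the operator. The argument does not depend on the dimensions of the factors, so it proves at the same time Li's rigidity theorem for $\Sph^p\times\Sph^q$ and $\Hyp^p\times\Hyp^q$. The method also gives his theorem on K\"ahler products.
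\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an algebraic curvature tensor on an $n$-dimensional Euclidean space $(V,g)$, with the sign chosen so that $R_{ijij}$ is a sectional curvature. Its \emph{curvature operator of the second kind} is the bilinear form
\begin{equation}\label{eq def}
\Ro(\vp,\psi)=\sum_{i,j,k,l}R_{ijkl}\vp_{il}\psi_{jk}
\end{equation}
on the space $S^2_0(V)$ of traceless symmetric two-tensors. For a real number $1\leq\alpha\leq N:=\dim S^2_0(V)$, one calls $\Ro$ \emph{$\alpha$-nonnegative} if
\begin{equation}\label{eq alpha}
\sum_{a=1}^{\lfloor\alpha\rfloor}\Ro(\vp_a,\vp_a)+(\alpha-\lfloor\alpha\rfloor)\,\Ro(\vp_{\lfloor\alpha\rfloor+1},\vp_{\lfloor\alpha\rfloor+1})\geq 0
\end{equation}
for every orthonormal basis $\{\vp_a\}$ of $S^2_0(V)$, and \emph{$\alpha$-nonpositive} if $-\Ro$ is $\alpha$-nonnegative. On a manifold, these conditions are imposed at every point.

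Interest in $\Ro$ was revived by the solution of Nishikawa's conjecture \cite{Nis86} on closed manifolds with $\Ro>0$ or $\Ro\geq0$, due to Cao, Gursky and Tran \cite{CGT23} and Li \cite{Li24a} and sharpened by Nienhaus, Petersen and Wink \cite{NPW23}. One step in the nonnegative case is to exclude products. Li \cite{Li24a} showed that a product with $n$-nonnegative $\Ro$ is flat, and Nienhaus, Petersen, Wink and Wylie \cite{NPWW23} gave another proof using a Bochner formula. The sharp statement is the main theorem of Li's paper \cite{Li24b}, and the purpose of this note is to give a simpler proof of it.

\begin{theorem}[{\cite[Theorem 1.2]{Li24b}}]\label{thm cylinder}
Let $(M^n,g)$, $n\geq4$, be complete, locally reducible and not flat.
\begin{enumerate}
\item If $\Ro$ is $(n+\frac{n-2}{n})$-nonnegative, then after rescaling the universal cover of $M$ is isometric to $\Sph^{n-1}\times\R$.
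\item If $\Ro$ is $(n+\frac{n-2}{n})$-nonpositive, then after rescaling the universal cover of $M$ is isometric to $\Hyp^{n-1}\times\R$.
\end{enumerate}
\end{theorem}

The second main result of \cite{Li24b} comes out of our proof with no further computation. For $p,q\geq1$ and $n=p+q$, put
\[
A_{p,q}=pq\Big(1+\frac2n\Big).
\]
This is the constant $1+pq+\frac{p(q-1)+q(p-1)}{n}$ of \cite{Li24b}, and $A_{n-1,1}=n+\frac{n-2}{n}$.

\begin{theorem}[{\cite[Theorems 1.5 and 1.6]{Li24b}}]\label{thm spheres}
Let $M=M_1^p\times M_2^q$ be a Riemannian product, not necessarily complete, with $p,q\geq1$ and $p+q\geq3$.
\begin{enumerate}
\item If $\Ro$ is $\alpha$-nonnegative or $\alpha$-nonpositive with $\alpha<A_{p,q}$, then $M$ is flat.
\item If $p,q\geq2$ and $\Ro$ is $A_{p,q}$-nonnegative (respectively, $A_{p,q}$-nonpositive), then $M_1$ and $M_2$ have the same constant sectional curvature $c\geq0$ (respectively, $c\leq0$). If $M$ is also complete and not flat, its universal cover is a rescaled $\Sph^p\times\Sph^q$ (respectively, $\Hyp^p\times\Hyp^q$).
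\end{enumerate}
\end{theorem}

The method applies to K\"ahler products too. For $m_1,m_2\geq1$ and $m=m_1+m_2$, put
\[
B_{m_1,m_2}=\frac32(m^2-1)+m_1m_2\Big(1+\frac1m\Big).
\]
This corrects a misprint in the constant stated in the arXiv version of \cite{Li24b}; see Remark \ref{rem constant}.

\begin{theorem}[{\cite[Theorem 1.7]{Li24b}}]\label{thm kahler}
Let $M=M_1\times M_2$ be a product of K\"ahler manifolds of complex dimensions $m_1,m_2\geq1$.
\begin{enumerate}
\item If $\Ro$ is $\alpha$-nonnegative or $\alpha$-nonpositive with $\alpha<B_{m_1,m_2}$, then $M$ is flat.
\item If $\Ro$ is $B_{m_1,m_2}$-nonnegative (respectively, $B_{m_1,m_2}$-nonpositive), then $M_1$ and $M_2$ have the same constant holomorphic sectional curvature $c\geq0$ (respectively, $c\leq0$). If $M$ is also complete and not flat, its universal cover is a rescaled $\CP^{m_1}\times\CP^{m_2}$ (respectively, $\CH^{m_1}\times\CH^{m_2}$).
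\end{enumerate}
\end{theorem}

The only earlier proofs of these theorems that we know are those of \cite{Li24b}. There, Theorem \ref{thm cylinder} has three algebraic ingredients. Products of two factors of dimension at least two are excluded by the separate result \cite[Proposition 5.1]{Li24a}, the sign of the scalar curvature is taken from \cite[Proposition 4.1]{Li24a}, and a product with a line is handled by summing a family of test inequalities. Theorem \ref{thm spheres} then needs a second and longer argument. It uses the trace of $\Ro$ on each factor, an averaging lemma applied in two cases to deal with fractional parts, and finally the spectrum of a product of two space forms.

We replace all of these steps by one observation. If $\zeta=\operatorname{diag}(x_1,\dots,x_n)$ is a unit traceless tensor and $\vp_{ij}$ are the standard off-diagonal unit tensors, then
\[
\Ro(\zeta,\zeta)+\sum_{i<j}2x_ix_j\,\Ro(\vp_{ij},\vp_{ij})=0
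\]
for every $R$, and the coefficients add up to zero. On a product, $pq$ of the terms vanish, so their coefficients can be raised to $1$ at no cost. For a suitable $\zeta$ this gives a vanishing sum with weights in $[0,1]$ and total weight $A_{p,q}$. The curvature hypothesis says that no such sum is negative. Hence the terms whose weights lie strictly between $0$ and $1$ are all equal, since otherwise we could lower the sum by moving weight from one to another. These terms are the sectional curvatures of the factors.

The tensors $\zeta$ and $\vp_{ij}$ are the ones Li uses, and the idea of testing $\Ro$ on eigentensors of the model space is his. For $q=1$, our weighted sum is the average of the test sums in \cite[Proposition 3.1]{Li24b}. The fact about weighted sums, Lemma \ref{lem weights} below, is also known: it is a form of the weight principle of \cite[Section 3]{NPW23}, and our proof is the standard one, as in \cite[Section 2]{LP26}, with the equality case recorded. Our contribution is to read the weights off from $\zeta$ for all $p$ and $q$, so that this equality case does all the work.

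Section 2 contains the whole algebraic argument for Theorems \ref{thm cylinder} and \ref{thm spheres}, which are deduced in Section 3. Section 4 treats K\"ahler products and is not needed for the first two theorems. We use no outside results other than the de Rham decomposition theorem, Schur's lemma, and textbook facts on real and complex space forms and K\"ahler curvature tensors \cite{KN}.

Manifolds are connected, $u\odot v=u\otimes v+v\otimes u$, and $\langle\vp,\psi\rangle=\sum_{i,j}\vp_{ij}\psi_{ij}$. Statement numbers in cited papers refer to their arXiv versions.

\section{Product Manifolds}

Let $V=V_1\oplus V_2$ be an orthogonal splitting. We write $R=R_1\oplus R_2$ if $R$ is the sum of algebraic curvature tensors $R_i$ on $V_i$, each extended by zero. The curvature tensor of a Riemannian product has this form at every point. Theorems \ref{thm cylinder} and \ref{thm spheres} both rest on the following statement.

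\begin{proposition}\label{prop product}
Let $\dim V_1=p\geq1$, $\dim V_2=q\geq1$ and $n=p+q\geq3$. Suppose that $R=R_1\oplus R_2$ and that $\Ro$ is $\alpha$-nonnegative with $\alpha\leq A_{p,q}$. Then all two-planes contained in $V_1$ or in $V_2$ have the same sectional curvature $c\geq0$. If $\alpha<A_{p,q}$, then $R=0$.
\end{proposition}

We first record the lemma on weighted sums.

\begin{lemma}\label{lem weights}
Let $\Ro$ be $\alpha$-nonnegative. Suppose that orthonormal tensors $\vp_a\in S^2_0(V)$ and weights $w_a\in[0,1]$ satisfy
\[
\sum_a w_a\Ro(\vp_a,\vp_a)=0,\qquad W:=\sum_a w_a\geq\alpha .
\]
Then there is $c\geq0$ such that $\Ro(\vp_a,\vp_a)=c$ whenever $0<w_a<1$. If $W>\alpha$, then $c=0$.
\end{lemma}

\begin{proof}
Complete the $\vp_a$ to an orthonormal basis, giving the new elements weight zero, and order it so that $r_a=\Ro(\vp_a,\vp_a)$ is nondecreasing. Put $c=r_{\lceil\alpha\rceil}$, and let $(u_a)=(1,\dots,1,\alpha-\lfloor\alpha\rfloor,0,\dots,0)$ be the coefficients in \eqref{eq alpha}. Then $0\leq\sum_a u_ar_a\leq\alpha c$, so $c\geq0$. Now
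\[
0=\sum_a w_ar_a=\sum_a u_ar_a+(W-\alpha)c+\sum_a(w_a-u_a)(r_a-c).
\]
We have $u_a=1$ if $r_a<c$ and $u_a=0$ if $r_a>c$, so each summand of the last sum is nonnegative, and it is positive if $r_a\neq c$ and $0<w_a<1$. The first two terms on the right are nonnegative too. Hence all of these quantities vanish, and both claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop product}]
Take orthonormal bases $e_1,\dots,e_p$ of $V_1$ and $e_{p+1},\dots,e_n$ of $V_2$. Call a pair $i<j$ \emph{mixed} if $i\leq p<j$. Put
\[
x_i=\sqrt{\frac{q}{pn}}\quad(i\leq p),\qquad x_i=-\sqrt{\frac{p}{qn}}\quad(i>p),
\]
so that $\sum x_i=0$ and $\sum x_i^2=1$. The tensors
\[
\zeta=\sum_i x_i\,e_i\otimes e_i,\qquad \vp_{ij}=\frac1{\sqrt2}\,e_i\odot e_j\quad(i<j)
\]
are orthonormal in $S^2_0(V)$. By \eqref{eq def}, $\Ro(\vp_{ij},\vp_{ij})=R_{ijij}$ and $\Ro(\zeta,\zeta)=\sum_{i,j}x_ix_jR_{ijji}$, so
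\begin{equation}\label{eq relation}
\Ro(\zeta,\zeta)+\sum_{i<j}2x_ix_j\,\Ro(\vp_{ij},\vp_{ij})=0.
\end{equation}
The coefficients in \eqref{eq relation} add up to $1+\sum_{i<j}2x_ix_j=(\sum x_i)^2=0$.

An unmixed pair has coefficient $2x_ix_j=x_i^2+x_j^2\in(0,1)$. Each of the $pq$ mixed pairs has coefficient $-\frac2n$ and $R_{ijij}=0$, so \eqref{eq relation} remains true when these coefficients are replaced by $1$. After this change all coefficients lie in $[0,1]$, and their sum is $pq(1+\frac2n)=A_{p,q}$.

By Lemma \ref{lem weights}, $R_{ijij}=c\geq0$ for all unmixed pairs, and $c=0$ if $\alpha<A_{p,q}$. The scalar curvature equals $\big(p(p-1)+q(q-1)\big)c$, so $c$ does not depend on the bases chosen. Thus every two-plane in $V_1$ or $V_2$ has curvature $c$. When $c=0$, this gives $R_1=0$ and $R_2=0$.
\end{proof}

\section{Rigidity of Cylinders and of Products of Space Forms}

We now pass to manifolds. Under a nonpositivity hypothesis, Proposition \ref{prop product} is applied to $-R$.

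\begin{proof}[Proof of Theorem \ref{thm cylinder}]
Since $M$ is complete and its restricted holonomy representation is reducible, de Rham's theorem splits the universal cover as $M_1^p\times M_2^q$, with complete simply connected factors and $p\geq q\geq1$.

If $q\geq2$, then $pq>n-1$, so $n+\frac{n-2}{n}=A_{n-1,1}<A_{p,q}$. Proposition \ref{prop product} would then make $M$ flat. Hence $q=1$ and $M_2=\R$. The same proposition shows that at each point of $M_1$ the sectional curvature is independent of the plane, and that it is nonnegative in case (1) and nonpositive in case (2). As $\dim M_1=n-1\geq3$, it is constant by Schur's lemma, and it is nonzero because $M$ is not flat. So $M_1$ is a rescaled $\Sph^{n-1}$ in case (1) and a rescaled $\Hyp^{n-1}$ in case (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm spheres}]
Part (1) is the last assertion of Proposition \ref{prop product}. For (2), take any points $y_i\in M_i$ and any two-planes $\sigma_i\subset T_{y_i}M_i$, $i=1,2$. By Proposition \ref{prop product} at $(y_1,y_2)$, these two planes have the same curvature, of the asserted sign. Since $\sigma_1$ and $\sigma_2$ vary independently, this value is a constant $c$. If $M$ is complete and not flat, then $c\neq0$ and each factor is covered by the simply connected space form of curvature $c$.
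\end{proof}

\section{K\"ahler Products}

In this section $V$ carries an orthogonal complex structure $J$, its real dimension is $n=2m$, and $R$ is K\"ahler, that is, $R(X,Y,JZ,JW)=R(X,Y,Z,W)$. The first Bianchi identity then gives
\begin{equation}\label{eq bisectional}
R(X,JX,Y,JY)=R(X,Y,X,Y)+R(X,JY,X,JY).
\end{equation}
For a unit vector $X$, let $H(X)=R(X,JX,X,JX)$ be the holomorphic sectional curvature.

\begin{proposition}\label{prop kahler}
Let $R=R_1\oplus R_2$ be K\"ahler, where $V_1$ and $V_2$ are $J$-invariant of complex dimensions $m_1,m_2\geq1$. Suppose that $\Ro$ is $\alpha$-nonnegative with $\alpha\leq B_{m_1,m_2}$. Then $H(X_1)=H(X_2)\geq0$ for all unit vectors $X_1\in V_1$ and $X_2\in V_2$. If $\alpha<B_{m_1,m_2}$, this common value is zero.
\end{proposition}

The orthogonal involution $h\mapsto h(J\cdot,J\cdot)$ splits $S^2_0(V)$ into its $(+1)$-eigenspace $E$, of dimension $m^2-1$, and its $(-1)$-eigenspace $F$, of dimension $m(m+1)$. Let $t_E$ and $t_F$ be the traces of $\Ro$ on these subspaces. The role of \eqref{eq relation} is played by the next lemma. Li \cite[Section 4]{Li23} computed the two traces using explicit bases; we include a proof that avoids them.

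\begin{lemma}\label{lem traces}
Every K\"ahler curvature tensor satisfies $t_E+\frac{m-1}{2m}\,t_F=0$.
\end{lemma}

\begin{proof}
Let $S$ be the scalar curvature, and let $\{e_j\}$ and $\{h_a\}$ be orthonormal bases of $V$ and $S^2_0(V)$. Projecting $X\otimes Y$ onto $S^2_0(V)$ gives
\[
\sum_a h_a(X,Y)\,h_a=\frac12X\odot Y-\frac1n\,g(X,Y)\,g.
\]
For any linear isometry $L$ of $V$, it follows from \eqref{eq def} that
\[
\sum_a\Ro\big(h_a,h_a(L\cdot,L\cdot)\big)
=\frac12\sum_{j,k}R(Le_j,e_j,e_k,Le_k)+\frac12\sum_{j,k}R(Le_k,e_j,e_k,Le_j)+\frac Sn .
\]
For $L=\mathrm{id}$, the two sums on the right are $0$ and $S$. For $L=J$, the first is $-2S$ by \eqref{eq bisectional}, and the second is $-\sum_{j,k}R(Je_k,e_j,Je_k,e_j)=-S$. Therefore
\[
t_E+t_F=\frac S2+\frac S{2m},\qquad t_E-t_F=-\frac{3S}2+\frac S{2m},
\]
so that $t_F=S$ and $t_E=-\frac{m-1}{2m}S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop kahler}]
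Split $F=F_1\oplus F_2\oplus F_{12}$ orthogonally, where $F_i=F\cap S^2_0(V_i)$ and $F_{12}$ consists of the elements of $F$ that vanish on $V_1\times V_1$ and on $V_2\times V_2$. Since $\dim F_i=m_i(m_i+1)$, we have $\dim F_{12}=2m_1m_2$. Since $R=R_1\oplus R_2$, the form $\Ro$ vanishes on $F_{12}$. The unit tensor $\theta_i=\frac1{\sqrt2}X_i\odot JX_i$ lies in $F_i$, and $\Ro(\theta_i,\theta_i)=H(X_i)$.

Choose orthonormal bases of $E$, $F_1$, $F_2$ and $F_{12}$, with $\theta_i$ in the basis of $F_i$. Lemma \ref{lem traces} says that the diagonal entries of $\Ro$ have weighted sum zero, with weight $1$ on $E$ and weight $\frac{m-1}{2m}\in(0,1)$ on $F$. This remains true when the weight on $F_{12}$ is raised to $1$. The total weight is then
\[
(m^2-1)+m(m+1)\,\frac{m-1}{2m}+2m_1m_2\,\frac{m+1}{2m}=B_{m_1,m_2}.
\]
The weights of $\theta_1$ and $\theta_2$ still lie in $(0,1)$, so Lemma \ref{lem weights} gives the result.
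\end{proof}

\begin{proof}[Proof of Theorem \ref{thm kahler}]
Apply Proposition \ref{prop kahler} to $R$, or to $-R$ in the nonpositive case. The unit vectors $X_1\in TM_1$ and $X_2\in TM_2$ vary independently, so both factors have the same constant holomorphic sectional curvature $c$, of the asserted sign. In case (1) we have $c=0$, and a K\"ahler manifold with vanishing holomorphic sectional curvature is flat. If $M$ is complete and $c\neq0$, each factor is covered by a complex projective space when $c>0$ and by a complex hyperbolic space when $c<0$, with holomorphic sectional curvature $c$.
\end{proof}

\begin{remark}\label{rem constant}
The arXiv version of \cite[Theorem 1.7]{Li24b} states the constant as
\[
4m_1m_2+\frac32(m_1^2+m_2^2)+\frac{m_1m_2}{m_1+m_2}=B_{m_1,m_2}+\frac32 .
\]
The theorem fails with this value, which is $\frac{15}2$ for $m_1=m_2=1$. Indeed, on $\Sph^2\times\Sph^2$ the eigenvalues of $\Ro$ are $-1,0,0,0,0,1,1,1,1$ (see \cite[Example 2.4]{NPWW23}), so this nonflat K\"ahler product has $6$-nonnegative $\Ro$. The weights used in the proof in \cite[Section 6]{Li24b} add up to our $B_{m_1,m_2}$, so Theorem \ref{thm kahler} is the intended statement.
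\end{remark}

\end{document}
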